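\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the optimal infrared behavior of invariant graviton two-point functions in de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximally symmetric graviton two-point function in de Sitter spacetime grows at large separation in the usual covariant gauges. We prove that no de Sitter invariant gauge, local or nonlocal, and no choice of state removes this growth, in any dimension $D\ge4$. If the function grows more slowly than the invariant distance $|Z|$, its helicity-two component is asymptotic to a positive, gauge-independent multiple of $\log|Z|$. For the Euclidean vacuum we construct an invariant gauge which attains this bound, including its coefficient. For a massless or partially massless field of any integer spin and depth $t$, the corresponding lower bound is $|Z|^{t-1}\log|Z|$.
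\end{abstract}

\maketitle

De Sitter (dS) spacetime models both inflation and the late Universe, and the infrared (IR) behavior of gravitons on it has been debated for decades. Allen and Turyn \cite{AT} obtained a graviton two-point function in terms of maximally symmetric bitensors\footnote{That is, tensors at two points which are invariant under the dS group $SO_0(1,D)$ \cite{AJ}.} by continuation from the sphere. It has been argued against this that dS breaking is universal \cite{MTW,PR}. Rahbardehghan and Pejhan \cite{RP} concluded that the only maximally symmetric two-point function is the Krein one, which is the commutator and is IR regular, but is not of positive type. That conclusion is too strong once pure gauge terms are disregarded: invariant functions which reproduce the gauge-invariant correlators of the Euclidean vacuum do exist \cite{FH,Mor,FHL}. They grow with distance, however. Higuchi and Kouris \cite{HK1} could not eliminate the growth with the two covariant gauge parameters, and Fr\"ob, Higuchi and Lima \cite{FHL} found growth in the same family in every dimension. On the other hand, the logarithmic growth of the noncovariant function in flat coordinates is pure gauge \cite{HK0}. Invariant gauge transformations contain arbitrary functions of the distance, so these results leave open whether dS invariance and boundedness are compatible.

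In this Letter, we prove that they are incompatible for every state, and we find the least possible growth for the Euclidean vacuum. We use the idea of D'Hoker \emph{et al.} \cite{DH} of reducing an invariant bitensor modulo gradients. That the spin-$s$ part which remains is a scalar propagator is known in anti-de Sitter space \cite{DH,CGP}, and the reduced graviton propagator on the sphere appears in \cite{BCFKL}. Logarithms are also familiar from particular gauges. What is new, to our knowledge, is the lower bound over all invariant gauges and states, the universality and sharpness of its coefficient, and its extension to every spin and depth.

We work in ambient space. Let $D=d+1\ge4$, let dS spacetime be the hyperboloid $x\cdot x=1$ in $\mathbb{R}^{1,D}$ with mostly plus signature, and let $Z=x\cdot x'$. A dot over a function denotes $d/dZ$. A bitensor $W$ which is symmetric of rank $s$ at each point is contracted with tangent vectors $w$ at $x$ and $w'$ at $x'$. If it is invariant, then for $Z^2\neq1$ it is a polynomial, with $Z$-dependent coefficients, in
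\[
u=w\cdot w',\quad a=w\cdot x',\quad b=w'\cdot x,\quad g=w\cdot w,\quad g'=w'\cdot w'.
\]
The symmetrized gradient $\D=w\cdot\nabla$ acts as the derivation
\begin{equation}\label{rules}
\D Z=a,\quad \D a=-Zg,\quad \D b=u,\quad \D u=-gb,\quad \D g=\D g'=0 .
\end{equation}
The rules for $\D'=w'\cdot\nabla'$ follow by the exchange $a\leftrightarrow b$, $g\leftrightarrow g'$.

The set $|Z|>1$ has four components, which we call \emph{ends}: $x$ lies to the future or to the past of $x'$ or of $-x'$. There the orthogonal complement $V$ of $x$ and $x'$ is Euclidean of dimension $d$. Put $\sigma=\sqrt{Z^2-1}$. An orthonormal basis of $V$, completed by $\nabla Z/\sigma$ or $\nabla'Z/\sigma$, gives an orthonormal frame at each point. Let $\|W\|$ be the Euclidean operator norm of the matrix of frame components. Write $u_\perp,q,q'$ for $u,g,g'$ formed with the projections of $w,w'$ on $V$, and put $\alpha=a/\sigma$, $\beta=b/\sigma$. These five quantities have constant frame components, and
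\begin{equation}\label{frame}
u=u_\perp+Z\alpha\beta,\quad g=q-\alpha^2,\quad g'=q'-\beta^2,\quad
p:=u+\frac{ab}{1-Z}=u_\perp-\alpha\beta .
\end{equation}
The \emph{helicity-$s$ component} $B(Z)$ is defined by $W=Bu^s$ for complex null vectors $w,w'$ in $V\otimes\mathbb C$. Clearly $|B|\le\|W\|$.

Write the metric perturbation as $\sqrt{32\pi G_N}\,h$. The observables of linearized gravity are generated by the fields $h(f)$, with $f$ compactly supported and conserved \cite{FeH}. A bidistribution $W$ \emph{represents} a state $\omega$ if $W(f_1,f_2)=\omega(h(f_1)h(f_2))$ for all such $f_1,f_2$. We impose no gauge condition and no gauge-fixed field equation on $W$, so every gauge is included.

The lower bound needs only a part of this requirement. Use flat coordinates, $ds^2=\eta^{-2}(-d\eta^2+d\bm x^2)$, in which
\[
Z=\frac{\eta^2+\eta'^2-\bm r^2}{2\eta\eta'},\qquad \bm r=\bm x-\bm x' .
\]
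Let $\Pi(\bm k)$ be the projector on symmetric, traceless, transverse spatial tensors of rank $s$, and let $N>0$ be its rank. Since $k^{2s}\Pi(\bm k)$ is a polynomial, it defines a differential operator $P$. Applying $P$ at both points to the spatial components of $W$ in the comoving orthonormal frame, define
\[
K=\tr(PWP).
\]
For an integer $0\le t\le s-1$, put $\Delta=1-t$ and consider the following condition, where $\partial^2$ is the flat spatial Laplacian.

\medskip\noindent\textbf{(H)} \emph{In the expanding and in the contracting flat chart, $K$ is of positive type and solves the scalar wave equation of squared mass $\Delta(d-\Delta)$ in each argument. Moreover, $K(x,x')-K(x',x)$ is $N(-\partial^2)^{2s}$ applied to the scalar commutator.}\medskip

Any function representing a graviton state satisfies (H) with $(s,t)=(2,1)$. Indeed, spatial transverse-traceless test tensors are conserved, so $Ph$ is an observable. On these tensors the field equation and the commutator are those of massless minimally coupled scalars \cite{FP}. For general $(s,t)$, condition (H) expresses the standard dynamics of the canonically normalized helicity-$s$ modes of a partially massless field of depth $t$ \cite{DW,BGLP}. The massless case is $t=s-1$.

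\medskip\noindent\textbf{Theorem 1.} \emph{Let $W$ be dS invariant and satisfy} (H)\emph{. Fix an end, and suppose that $W$ is continuous there for large $|Z|$. There is a number $\lambda>0$, depending only on $K$ and the end, and equal to $1$ for the Euclidean vacuum, with the following property. If $\|W\|=o(|Z|^t)$, then}
\begin{equation}\label{main}
B(Z)=\big(\lambda c_{s,t}+o(1)\big)\,Z^{t-1}\log|Z|,\qquad
c_{s,t}=\frac{(s-t)\,2^{t-1}\,\Gamma(\frac d2+t-1)}{4\pi^{d/2+1}\;t!}.
\end{equation}
\emph{Hence, without any growth assumption,}
\begin{equation}\label{bound}
\limsup_{|Z|\to\infty}\frac{\|W\|}{|Z|^{t-1}\log|Z|}\ \ge\ \lambda c_{s,t}.
\end{equation}
\emph{In particular, no graviton state is represented by an invariant function which is bounded at large separation.}\medskip

To state the converse, recall the Euclidean two-point function $G_\Delta(Z)$ of a scalar of squared mass $\Delta(d-\Delta)$ (see, e.g., \cite{FHL}). Its derivatives are
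\begin{equation}\label{G}
G_\Delta^{(j)}=\frac{\Gamma(\Delta+j)\Gamma(d-\Delta+j)}{2^j(4\pi)^{D/2}\Gamma(\frac D2+j)}\,
{}_2F_1\Big(\Delta+j,\,d-\Delta+j;\,\tfrac D2+j;\,\tfrac{1+Z}{2}\Big).
\end{equation}
They are finite for $-j<\Delta<d/2$ and holomorphic in the cut plane $\mathbb C\setminus[1,\infty)$. As $|Z|\to\infty$, also along either edge of the cut,
\begin{equation}\label{Gas}
G_\Delta^{(j)}\sim\frac{2^{-\Delta}\Gamma(\Delta+j)\Gamma(\frac d2-\Delta)}{4\pi^{d/2+1}}\,(-Z)^{-\Delta-j}.
\end{equation}
Let $G$ be any primitive of $G_0^{(1)}$, and put
\[
c=c_{2,1}=\frac{\Gamma(d/2)}{4\pi^{d/2+1}},\qquad \Phi=\frac{G}{1-Z}-\frac{2\dot G}{d-1}.
\]

\medskip\noindent\textbf{Theorem 2.} \emph{For every $D\ge4$, the Euclidean graviton vacuum is represented by the usual Wightman boundary value of}
\begin{equation}\label{Wstar}
W_*=\Phi\left[(1+Z)\,p^2-\frac{gb^2+g'a^2}{2(1-Z)}\right]-\frac{c}{d-1}\big(d\,p^2-gg'\big),
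\end{equation}
\emph{and $\|W_*\|=O(\log|Z|)$. After adding a smooth invariant pure gauge term, one has, in all four ends,}
\begin{equation}\label{opt}
W=c\,\log|Z|\,\Big(u_\perp^2-\frac{qq'}{d}\Big)+O(1).
\end{equation}
\emph{Thus the minimum of $\limsup\|W\|/\log|Z|$ over all invariant gauges is exactly $c$.}\medskip

\noindent\emph{Proof of Theorem 1.} We attach to $W$ a function $\I(Z)$ which is unchanged by gradient and trace terms. We compute it first from the state and then from the frame components. The expanding chart meets three ends, and we work in one of these. The fourth is reached by time reflection, which only reverses the sign of the commutator and does not affect the argument.

\emph{(i) The invariant function.} Let $\equiv$ denote equality modulo multiples of $g$ and $g'$. For
\[
W\equiv\sum_{j=0}^sf_j(Z)\,u^{s-j}(ab)^j
\qquad\text{define}\qquad
\I[W]=\sum_{j=0}^s(-1)^j\,j!\,f_j^{(s-j)},
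\]
with derivatives in the sense of distributions. By (\ref{rules}),
\[
\D\big(fu^{s-1-j}a^jb^{j+1}\big)\equiv(j+1)f\,u^{s-j}(ab)^j+\dot f\,u^{s-1-j}(ab)^{j+1},
\]
and $\I$ vanishes on this expression. Subtracting such terms removes $f_s,\dots,f_1$ in turn. Hence $W\equiv Fu^s+\D(\cdots)$, with $F^{(s)}=\I[W]$.

The spatial components of a covariant gradient are flat gradients plus trace terms, and $P$ annihilates both. On comoving spatial frame vectors, $u$ is the Euclidean scalar product. Since $P$ is local, in the chosen end we obtain
\begin{equation}\label{KF}
K=N(-\partial^2)^{2s}F(Z).
\end{equation}

We also need to know how far (\ref{KF}) determines $F$. Put $\rho=\bm r^2/(2\eta\eta')$. On radial functions $\partial^2=(2/\eta\eta')(\rho\,\partial_\rho^2+\frac d2\partial_\rho)$. Therefore, for any distribution $U(Z)$,
\begin{equation}\label{lap}
(\partial^2)^mU=\Big(\frac2{\eta\eta'}\Big)^m\sum_{j=0}^m(-1)^{m+j}\mu_j\,\rho^j\,U^{(m+j)},
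\end{equation}
with constants $\mu_j$ and $\mu_0=\Gamma(\frac d2+m)/\Gamma(\frac d2)\ne0$. At fixed $Z$, the variable $\rho$ takes all sufficiently large values as $\eta/\eta'$ varies. Thus $(\partial^2)^mU=0$ implies $U^{(m)}=0$, and $K$ determines $F$ up to a polynomial.

\emph{(ii) Its value in a state.} Let $\nu=\frac d2-\Delta$, and introduce the normalized modes
\[
v_1=\tfrac{i\sqrt\pi}{2}(-\eta)^{d/2}H^{(1)}_\nu(-k\eta),\qquad v_2=\overline{v_1}.
\]
The distribution $K$ is translation invariant and of positive type. After smearing in the two times, it is therefore the Fourier transform of a measure in $\bm k$, by the Bochner--Schwartz theorem. For $\bm k\ne0$, the wave equation expresses this measure through $v_1,v_2$ and a nonnegative $2\times2$ matrix of measures. Now $K$ is also rotation invariant, and homogeneous of degree $-4s$ under dilatations. These transformations act transitively on $\bm k\neq0$. One further Laplacian removes any contribution of $\bm k=0$. With $m=2s+1$, it follows that
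\begin{equation}\label{modes}
-\partial^2K=N\int\!\frac{d^dk}{(2\pi)^d}\,k^{2m}e^{i\bm k\cdot\bm r}\sum_{i,j=1}^2M_{ij}\,v_i(\eta)\overline{v_j(\eta')},
\end{equation}
where $M$ is a constant nonnegative Hermitian matrix. The commutator gives $M_{11}-M_{22}=1$, and the Euclidean vacuum has $M=\operatorname{diag}(1,0)$.

Set $\lambda=\sum_{i,j}M_{ij}\ge0$. If $\lambda$ were zero, nonnegativity would give $M(1,1)^T=0$. Then $M_{11}=-M_{12}$ and $M_{22}=-\overline{M_{12}}$, so $M_{11}=M_{22}$, a contradiction. Hence $\lambda>0$.

The integral multiplying $NM_{11}$ in (\ref{modes}) is $(-\partial^2)^mG_\Delta(Z)$. For $0<\Delta<d/2$ this is the standard scalar mode sum. It extends to $\Delta>-m$ by analyticity, because the integral converges at $\bm k=0$ there, while by (\ref{lap}) only derivatives of $G_\Delta$ of order at least $m$ occur.

For the other terms, use $H^{(1)}_\nu(e^{i\pi}z)=-e^{-i\pi\nu}H^{(2)}_\nu(z)$. Continuing $\eta\to-\eta$ through the half-plane in which $v_1$ decays with $k$ sends $v_1$ to $(-1)^\Delta v_2$ and $Z$ to $-Z$. So the two diagonal terms in (\ref{modes}) come from boundary values of $G_\Delta(Z)$, and the two off-diagonal terms from boundary values of $(-1)^\Delta G_\Delta(-Z)$. Since $\Delta$ is an integer, (\ref{Gas}) shows that the $s$th derivatives of all four have the same leading term. By (i),
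\begin{equation}\label{Ias}
\I[W]=\big(\lambda\gamma+o(1)\big)Z^{t-1-s}+Q(Z),\qquad
\gamma=(-1)^{s-1-t}\,t!\,(s-1-t)!\;c_{s,t},
\end{equation}
for some polynomial $Q$.

\emph{(iii) Its value in the frame.} By (\ref{frame}),
\[
W\equiv\sum_{j=0}^sB_j\,p^{s-j}(\alpha\beta)^j,
\]
where $B_0=B$ and each $B_j$ is a constant linear combination of frame components. Put $y=Z-1$, so that $p=u-ab/y$ and $\alpha\beta=ab/[y(y+2)]$. We claim that
\[
\I\big[f\,p^{s-j}(ab)^j\big]=(-1)^jj!\;y^{-j-1}\,\partial_y^{\,s-j}\big(y^{j+1}f\big).
\]
Both sides are linear differential operators in $f$, so it suffices to take $f=y^l$. With $n=s-j$, the claim is then the Vandermonde identity $\sum_{i=0}^n\binom{j+i}{i}\binom{l-i}{n-i}=\binom{l+j+1}{n}$.

Write $\theta=y\partial_y$ and $[\theta]_n=\theta(\theta-1)\cdots(\theta-n+1)=y^n\partial_y^n$. We have obtained the exact relation
\begin{equation}\label{sum}
[\theta]_s(yB)+\sum_{j=1}^s(-1)^jj!\;[\theta]_{s-j}\frac{yB_j}{(y+2)^j}=y^{s+1}\,\I[W].
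\end{equation}

\emph{(iv) The logarithm.} Assume $\|W\|=o(|Z|^t)$. Equations (\ref{Ias}) and (\ref{sum}) give
\begin{equation}\label{ode}
[\theta]_s(yB)=\lambda\gamma\,y^t+\sum_{n=0}^{s-1}[\theta]_nS_n+y^{s+1}Q,
\end{equation}
with continuous $S_n=o(|y|^t)$. Expand in partial fractions,
\[
\frac{[z]_n}{[z]_s}=\sum_{l=0}^{s-1}\frac{e_{nl}}{z-l},\qquad
e_{0t}=\frac{(-1)^{s-1-t}}{t!\,(s-1-t)!},
\]
and define
\[
U_l=y^l\int^y\Big(e_{0l}\lambda\gamma\,\xi^t+\sum_ne_{nl}S_n(\xi)\Big)\frac{d\xi}{\xi^{l+1}} .
\]
The integral starts at a fixed point of the end if $l\le t$, and at infinity if $l>t$. Then $U_l=O(|y|^t)$ for $l\neq t$, whereas
\[
U_t=\big(\lambda c_{s,t}+o(1)\big)\,y^t\log|y| .
\]
The sum $\sum_lU_l$ solves (\ref{ode}) with the last term omitted. Hence $yB-\sum_lU_l$ has $s$th derivative $yQ$, and is a polynomial. This polynomial is $o(|y|^{t+1})$, so its degree is at most $t$. This proves (\ref{main}), and (\ref{bound}) follows from $|B|\le\|W\|$. If instead $\|W\|$ is not $o(|Z|^t)$, the left side of (\ref{bound}) is infinite. \hfill$\square$\medskip

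\noindent\emph{Proof of Theorem 2.} We use the following known result \cite{FHL} (see also \cite{FH,Mor}). The Euclidean vacuum is represented by the boundary value of a combination of $u^2$, $uab$, $a^2b^2$, $gb^2+g'a^2$ and $gg'$. The coefficients are holomorphic in the cut plane and have at most power singularities on approaching the cut.\footnote{The failure of positivity found in \cite{GW} occurs on a finite-dimensional space of pure gauge Cauchy data. Here only values on conserved test tensors are compared.} Primitives of such coefficients have the same properties.

Let $\simeq$ denote equality modulo $\D(\cdots)+\D'(\cdots)$. Such terms vanish on conserved test tensors. By (\ref{rules}),
\begin{equation}\label{gauge}
\begin{aligned}
\D(fub)&=fu^2+\dot f\,uab-f\,gb^2,\\
\D(fab^2)&=2f\,uab+\dot f\,a^2b^2-Zf\,gb^2,\\
\D'(fgb)&=\dot f\,gb^2-Zf\,gg'.
\end{aligned}
\end{equation}
These identities and their images under $x\leftrightarrow x'$ give, as in \cite{DH},
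\[
W\simeq Fu^2+Tgg'.
\]
They also allow us to change $F$ by a linear polynomial, at the cost of changing $T$, and to change $T$ by a multiple of $Z$.

\emph{(i) The field equation.} The linearized Einstein equation and its trace are
\[
-\tfrac12(\Box-2)h+\D(\nabla\!\cdot h)-\tfrac12\D^2\tr h-g\tr h=0,\qquad
\nabla\!\cdot\!\nabla\!\cdot h-(\Box+d)\tr h=0 .
\]
Applied to $W$ at $x$, each left side gives a tensor at $x'$ which vanishes on conserved test tensors. The gauge-invariant linearized curvature of that tensor therefore vanishes. For a tensor $\varphi b^2+\psi g'$ at $x'$ this has two consequences.

First, let $w_1',w_2'$ span a totally null complex tangent plane, which exists because $D\ge4$. The Weyl component along this plane gives
\begin{equation}\label{weyl}
(b_2\D_1'-b_1\D_2')^2\varphi=0,
\end{equation}
where a subscript $i$ means $w'=w'_i$. Second, if $\varphi=0$, the Ricci part gives
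\begin{equation}\label{ricci}
(\D'^2+g')\psi=0 .
\end{equation}

We have $\nabla Z\cdot\nabla Z=1-Z^2$, $\nabla Z\cdot\nabla b=-Zb$ and $\nabla b\cdot\nabla b=g'-b^2$. Thus $\Box F=(1-Z^2)\ddot F-DZ\dot F$, and $h=Fu^2$ satisfies
\[
\nabla\!\cdot h=-\big(Z\dot F+(d+2)F\big)bu,\quad
\tr h=F(g'-b^2),\quad
\Box h=(\Box F-2F)u^2-4\dot F\,uab+2Fgb^2 .
\]
For null $w$, the field operator therefore maps $Fu^2+Tgg'$ to $r_0u^2+r_1uab+r_2a^2b^2+r_3a^2g'$, where
\begin{gather*}
r_0=-\tfrac12\Box F-Z\dot F-(d-1)F,\qquad r_1=-Z\ddot F-(d-1)\dot F,\\
r_2=\tfrac12\ddot F,\qquad r_3=-\tfrac12\ddot F-\tfrac12(d-1)\ddot T .
\end{gather*}
Subtract $\D'(r_0ua+fa^2b)$, with $f=\frac12\dot F+\frac14\partial_Z\Box F$. The remainder is $\varphi b^2+\psi g'$, with
\[
\varphi=-\tfrac14(\partial_Z^2\Box F)\,a^2,\qquad \psi=(r_3+r_0+Zf)\,a^2 .
\]
The operator $b_2\D_1'-b_1\D_2'$ annihilates $Z$, $u_i$ and $b_i$, and sends $a$ to $u_1b_2-u_2b_1$, which is generically nonzero. So (\ref{weyl}) gives $\partial_Z^2\Box F=0$. This is a hypergeometric equation for $\ddot F$, whose solutions holomorphic at $Z=-1$ are the multiples of $\ddot G$. Equations (\ref{KF}) and (\ref{modes}) fix the multiple to be one, and we may take $F=G$. Differentiating the scalar wave equation and letting $\Delta\to0$ shows that $\Box G$ is a constant $\kappa$. By (\ref{Gas}), $\kappa=d\,c$.

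The coefficient of $u^2$ in (\ref{ricci}) now gives $r_3+r_0+Zf=0$, that is,
\begin{equation}\label{T}
(d-1)\ddot T=-\ddot G-Z\dot G-2(d-1)G-\kappa .
\end{equation}
The trace of the field operator gives $s_1b^2+s_2g'$, where $s_1$ is holomorphic and
\[
s_2=-Z\dot G-2d\,G-\kappa-d\,(\Box+D)T .
\]
Subtracting $\D'(\chi b)$ with $\dot\chi=s_1$ leaves $\psi=s_2+Z\chi$. Equation (\ref{ricci}) makes this a multiple of $Z$, so $s_2(0)=0$. Together with (\ref{T}) and $\ddot G(0)=\kappa$, this yields $T(0)=c/(d-1)$. Using $\Box G=\kappa$, one checks that the solution of (\ref{T}) with this value is
\[
T=ZJ+\frac c{d-1},\qquad \dot J=-G-\frac{Z\dot G+\kappa}{d-1}.
\]
By the last line of (\ref{gauge}), $W\simeq Gu^2+\dot J\,gb^2+c\,gg'/(d-1)$.

\emph{(ii) The closed form.} The function
\[
L=ZG+\frac{\kappa Z+(Z^2-1)\dot G}{d-1}
\]
satisfies $\dot L=G$. Adding $\D(-2Ly^{-1}ub+Ly^{-2}ab^2)$ and using (\ref{gauge}), we find
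\[
W\simeq\Big(G-\frac{2L}y\Big)p^2+\Big(\dot J+\frac{(Z-2)L}{y^2}\Big)gb^2+\frac{c\,gg'}{d-1}.
\]
The first two coefficients equal $(1+Z)\Phi-\kappa/(d-1)$ and $-\Phi/(1-Z)$, where $\Phi$ is formed with the primitive $G+\kappa/(d-1)$. The additive constant in $G$ was arbitrary, and $Gu^2+Tgg'$ is symmetric under $x\leftrightarrow x'$. Averaging over this exchange gives (\ref{Wstar}).

\emph{(iii) The optimal gauge.} By (\ref{Gas}), $(1+Z)\Phi=c\log|Z|+O(1)$. Here we also use that the next term in the expansion of $\dot G$ is integrable at infinity. In frame components, (\ref{Wstar}) becomes
\[
W_*=c\log|Z|\,\Big[u_\perp^2-2u_\perp\alpha\beta+\tfrac12(q\beta^2+q'\alpha^2)\Big]+O(1).
\]
Equations (\ref{rules}) and (\ref{frame}) imply
\[
\D Z=\sigma\alpha,\quad \D\alpha=-\frac{Zq}\sigma,\quad \D\beta=\frac{u_\perp}\sigma,\quad
\D u_\perp=\frac{q\beta-Z\alpha u_\perp}\sigma,\quad \D q'=\frac{2\beta u_\perp}\sigma .
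\]
Let $\ell(Z)$ be smooth, vanish for $|Z|<2$, and equal $\operatorname{sgn}(Z)\log|Z|$ for $|Z|>3$. Up to bounded terms,
\[
\D(\ell u_\perp\beta)=-\log|Z|\,u_\perp\alpha\beta,\quad
\D(\ell\alpha\beta^2)=-\log|Z|\,q\beta^2,\quad
\D(\ell\alpha q')=-\log|Z|\,qq' .
\]
Add to $W_*$ the term
\[
c\,\D\Big[\ell\Big(-u_\perp\beta+\frac{\alpha\beta^2}2+\frac{\alpha q'}{2d}\Big)\Big]+(x\leftrightarrow x').
\]
It is smooth and symmetric, so it changes neither the singularities nor the commutator, and the result is (\ref{opt}). The bracket in (\ref{opt}) is the orthogonal projector on traceless symmetric tensors over $V$, so its norm is one. Theorem 1 gives the matching lower bound. \hfill$\square$\medskip

In four dimensions $c=1/8\pi^2$, and one may take $\Phi=-c\log(1-Z)/(1-Z)$. Restoring the Hubble constant $H$, the unavoidable term in the correlator of the metric perturbation is $(4G_NH^2/\pi)\log|Z|$. Its coefficient is one quarter of the inflationary tensor power spectrum. The number $\lambda$ has the same origin. Since $v_1/v_2\to1$ as $\eta\to0$, it is the ratio of the asymptotic power spectrum of the state to that of the Euclidean vacuum. For the commutator, $M=\operatorname{diag}(1,-1)$ and $\lambda=0$. This explains how the Krein function of \cite{PR,RP} escapes the bound: it carries no tensor spectrum, and is for that reason not of positive type.

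For other fields, Theorem 1 shows that every invariant two-point function of a massless spin-$s$ potential has size at least $|Z|^{s-2}\log|Z|$, in the sense of (\ref{bound}). In particular the photon function, which decays in Landau gauge \cite{You,Ren}, cannot decay faster than $\log|Z|/|Z|$ in any invariant gauge.

Under (H) the constant $c_{s,t}$ is optimal for all $s$ and $t$. To see this, take $W=Ap^s$ with $\partial_y^s(yA)=yG_\Delta^{(s)}$ in the cut plane, and fix the integration constants by integrating the expansion at infinity term by term. Then $\I[W]=G_\Delta^{(s)}$, and (\ref{KF}) holds throughout the chart, so (H) holds with $\lambda=1$. Moreover $\|W\|=|A|\sim c_{s,t}|Z|^{t-1}\log|Z|$. Only for the graviton have we also constructed the trace terms needed to reproduce all gauge-invariant correlators.

These results concern the linear theory, and they do not imply growth of the correlators of local gauge-invariant fields. They identify the part of the IR behavior that survives every invariant change of gauge. A graviton two-point function can be maximally symmetric, and its logarithm can be gauged away in a noncovariant gauge \cite{HK0}, but for no state can it be both maximally symmetric and bounded at large separation.

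\end{document}
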